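\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\ex}{ex}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Disjoint triangles in 4-partite graphs]{A short proof for the Tur\'an number of disjoint triangles in 4-partite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ and $n_1\ge n_2\ge n_3\ge n_4$ be positive integers. Han and Zhao found the largest size of a subgraph of $K_{n_1,n_2,n_3,n_4}$ without $k$ vertex-disjoint triangles, provided that $n_4\ge 6k^2$ and the number of vertices exceeds a doubly exponential function of $k$. We give a short, self-contained proof which needs only $n_4\ge k$ and $n_2\ge 9(k-1)$. The same argument applies to $k$ disjoint copies of $K_t$ in $r$-partite graphs. It yields the formula conjectured by Han and Zhao, and first proved by Chen, Lu and Yuan using stability, for part sizes linear in $k$.
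\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$. For a host graph $H$, the largest number of edges in an $F$-free subgraph of $H$ is denoted by $\ex(H,F)$. We write $K_t$ for the clique of order $t$ and $kK_t$ for the union of $k$ vertex-disjoint such cliques. Tur\'an~\cite{Turan} found $\ex(K_n,K_t)$, and Simonovits~\cite{Sim} found $\ex(K_n,kK_t)$ for all large $n$.

This paper concerns the complete $r$-partite host $K_{n_1,\dots,n_r}$, whose $i$th part has $n_i$ vertices. Here the analogue of Tur\'an's theorem is due to Bollob\'as, Erd\H{o}s and Straus. For $I\subseteq[r]$, put $n_I:=\sum_{i\in I}n_i$. Sums over $I\ne I'$ always run over unordered pairs.

\begin{thm}\cite{BES}\label{thm:BES}
For integers $r\ge t\ge 2$ and $n_1,\dots,n_r\ge 0$,
\[
\ex(K_{n_1,\dots,n_r},K_t)=\max_{\cP}\sum_{I\ne I'\in\cP}n_In_{I'},
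\]
where $\cP$ ranges over the partitions of $[r]$ into $t-1$ classes.
\end{thm}

De Silva, Heysse, Kapilow, Schenfisch and Young~\cite{DHKSY} computed $\ex(K_{n_1,\dots,n_r},kK_r)$ and asked what happens when the host has more parts.

\begin{problem}\cite{DHKSY}\label{prob}
What is $\ex(K_{n_1,\dots,n_r},kK_t)$ for $r>t$?
\end{problem}

Han and Zhao~\cite{HZ} treated $r=4$ and $t=3$. For $n_1\ge n_2\ge n_3\ge n_4$, let
\begin{align*}
g_k(n_1,n_2,n_3,n_4):=\max\bigl\{&(n_1+n_4)(n_2+n_3)+(k-1)n_1,\\
&n_1(n_2+n_3+n_4)+(k-1)(n_2+n_3)\bigr\}.
\end{align*}
They showed that $g_k$ is the answer when $n_4\ge 6k^2$ and $n_1+\dots+n_4\ge N_0(k)$. Their proof combines induction on $k$ with progressive induction on the number of vertices and splits into five cases. It gives a doubly exponential $N_0(k)$, and they asked whether a polynomial or linear function would do. We give a short proof of their theorem in a stronger form.

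\begin{thm}\label{thm:main}
Let $n_1\ge n_2\ge n_3\ge n_4\ge k\ge 1$ and $n_2\ge 9(k-1)$. Then every $kK_3$-free $4$-partite graph $G$ with part sizes $n_1,n_2,n_3,n_4$ satisfies $e(G)\le g_k(n_1,n_2,n_3,n_4)$.
\end{thm}

Since $6k^2\ge\max\{k,9(k-1)\}$ for all $k\ge1$, this contains the theorem of Han and Zhao and shows that one may take $N_0(k)=1$.

Nothing in our argument depends on having four parts or on forbidding triangles, so we present it in general. For a partition $\cP$ of $[r]$, let
\[
n_{\cP}:=\max_{I\in\cP}\,\max_{i\in I}\,(n_I-n_i)
\qquad\text{and}\qquad
f_k(\cP):=(k-1)n_{\cP}+\sum_{I\ne I'\in\cP}n_In_{I'}.
\]

\begin{thm}\label{thm:gen}
Let $r\ge t\ge3$, $n_1\ge\dots\ge n_r\ge k\ge1$ and $n_{t-1}\ge t^2(k-1)$. Then
\begin{equation}\label{eq:gen}
\ex(K_{n_1,\dots,n_r},kK_t)=\max_{\cP}f_k(\cP),
\end{equation}
where $\cP$ ranges over the partitions of $[r]$ into $t-1$ classes.
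\end{thm}

The lower bound in \eqref{eq:gen} comes from a construction in~\cite{HZ}. Call the parts $V_1,\dots,V_r$, put $V_I:=\bigcup_{i\in I}V_i$, and let $K_{\cP}$ be the complete $(t-1)$-partite graph with parts $V_I$, $I\in\cP$. Choose $i\in I\in\cP$ with $n_I-n_i=n_{\cP}$, and add to $K_{\cP}$ all edges from $k-1$ fixed vertices of $V_i$ to $V_I\setminus V_i$. The resulting graph has $f_k(\cP)$ edges, and it is $kK_t$-free because every $K_t$ uses one of the fixed vertices. The partitions $\{\{1,4\},\{2,3\}\}$ and $\{\{1\},\{2,3,4\}\}$ show that Theorem~\ref{thm:main} is sharp.

Han and Zhao conjectured \eqref{eq:gen} for sufficiently large parts. Zhang~\cite{Zhang} proved it for $t=3$ and $r\ge4$ when $n_r\ge 6k-4$ and $n_{r-1}\ge n_r+4k$; the second condition excludes, for example, parts of equal size. Chen, Lu and Yuan~\cite{CLY} proved the whole conjecture by developing a stability theorem for multipartite graphs. They need only $n_{t-1}$ to be sufficiently large, and they also describe the extremal graphs, which we do not do here.

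Our proof makes $G$ free of $K_t$ by deleting a few vertices and a few edges, and then applies Theorem~\ref{thm:BES} once. The deletion step, Lemma~\ref{lem:key}, is a known argument from extremal set theory, applied to the hypergraph of cliques of $G$. One passes to a \emph{resilient} hypergraph in the sense of Frankl~\cite{Frankl} and runs two steps of the branching process of Erd\H{o}s and Lov\'asz~\cite{EL}; compare Frankl, Nie and Wang~\cite[Section~4]{FNW}. Related ideas occur in the earlier work on Problem~\ref{prob}. Both \cite{HZ} and \cite{Zhang} use copies of $(k-1)K_3$ that avoid a given vertex, and \cite[Claim~2.3]{HZ} finds, by degree estimates, $O(k^2)$ edges that meet all triangles of a putative counterexample. Our contribution is the observation that such edges can simply be discarded without losing the exact bound, so that no structural analysis is needed.

\medskip
\noindent\textbf{Notation.}
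For $Z\subseteq V(G)$, we write $G\setminus Z$ for the graph obtained by deleting $Z$, and $e(Z;G)$ for the number of edges with at least one end in $Z$. Thus $e(G)=e(G\setminus Z)+e(Z;G)$. The subgraph induced by $Z$ is $G[Z]$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:gen}}

Both theorems rest on the following lemma, which holds for arbitrary graphs.

\begin{lem}\label{lem:key}
Let $k\ge1$ and $t\ge2$, and let $G$ be a $kK_t$-free graph. There are a set $Z\subseteq V(G)$ and an integer $\ell\ge0$ with $|Z|+\ell\le k-1$ such that $G\setminus Z$ can be made $K_t$-free by deleting at most $t^2\ell^2$ edges.
\end{lem}

We first deduce the theorems and then prove the lemma in Section~\ref{sec:key}. For completeness, Section~\ref{sec:BES} contains a proof of Theorem~\ref{thm:BES}.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Only the upper bound remains. Let $G$ be a $kK_t$-free $r$-partite graph with parts $V_1,\dots,V_r$, where $|V_i|=n_i$. Take $Z$ and $\ell$ from Lemma~\ref{lem:key}, and apply Theorem~\ref{thm:BES} to the resulting $K_t$-free graph, whose parts are the sets $V_i\setminus Z$. This gives a partition $\cP$ of $[r]$ into $t-1$ classes such that
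\begin{equation}\label{eq:out}
e(G\setminus Z)\le e(K_{\cP}\setminus Z)+t^2\ell^2.
\end{equation}
Here and below, $K_{\cP}$ and $n_{\cP}$ refer to the original parts $V_1,\dots,V_r$.

If $i\in I\in\cP$, then a vertex of $V_i$ lies in at most $n_I-n_i\le n_{\cP}$ edges of $G$ that are not in $K_{\cP}$. Hence
\begin{equation}\label{eq:in}
e(Z;G)\le e(Z;K_{\cP})+|Z|\,n_{\cP}.
\end{equation}
As there are only $t-1$ classes, some $I\in\cP$ contains two indices $i<j\le t$. Therefore
\[
n_{\cP}\ge n_I-n_j\ge n_i\ge n_{t-1}\ge t^2(k-1)\ge t^2\ell,
\]
and so $t^2\ell^2\le\ell\,n_{\cP}$. Adding \eqref{eq:out} and \eqref{eq:in}, we obtain
\[
e(G)\le e(K_{\cP})+(|Z|+\ell)\,n_{\cP}\le e(K_{\cP})+(k-1)n_{\cP}=f_k(\cP).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:gen} with $r=4$ and $t=3$, it suffices to check that $f_k(\cP)\le g_k(n_1,n_2,n_3,n_4)$ for every bipartition $\cP=\{I,J\}$ of $[4]$. Assume that $1\in I$.

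If $|I|=1$, then $f_k(\cP)$ is the second term in the definition of $g_k$.

If $|I|=2$, then $n_{\cP}=n_1$, and $(n_1+n_4)(n_2+n_3)-n_In_J$ is one of the nonnegative numbers $0$, $(n_1-n_2)(n_3-n_4)$ and $(n_1-n_3)(n_2-n_4)$. So $f_k(\cP)$ is at most the first term.

If $I=\{1,a,b\}$ with $1<a<b$ and $J=\{c\}$, then $n_{\cP}=n_1+n_a$. Moving $a$ to $J$ leads to the previous case and increases $f_k$ by $n_a(n_1-n_c+n_b-k+1)\ge0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}
Let $\nu(H)$ denote the largest number of vertex-disjoint copies of $K_t$ in a graph $H$. Choose a maximal set $Z\subseteq V(G)$ with
\[
|Z|+\nu(G\setminus Z)\le k-1;
\]
this is possible because the empty set satisfies the inequality. Put $H:=G\setminus Z$ and $\ell:=\nu(H)$. By the maximality of $Z$, we have $\nu(H\setminus\{v\})=\ell$ for every $v\in V(H)$.

Let $S$ be the vertex set of a copy of $\ell K_t$ in $H$. For each $v\in S$, let $S_v$ be the vertex set of a copy of $\ell K_t$ in $H\setminus\{v\}$. Delete from $H$ every edge $vu$ with $v\in S$ and $u\in S_v$. There are at most $(t\ell)^2$ such edges.

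Let $Q$ be any copy of $K_t$ in $H$. Since $\nu(H)=\ell$, the clique $Q$ contains a vertex $v\in S$, and for the same reason it contains a vertex $u\in S_v$. As $v\notin S_v$, we have $u\ne v$. Thus $vu$ is an edge of $Q$, and it has been deleted. \qed

\subsection{Proof of Theorem~\ref{thm:BES}}\label{sec:BES}
The following argument is standard. It combines Zykov's symmetrization~\cite{Zykov} with Erd\H{o}s's maximum degree argument~\cite{Erdos}, and the same two steps appear in~\cite{CLY}.

The graphs $K_{\cP}$ give the lower bound. For the upper bound, let $H$ be $K_t$-free with parts $V_1,\dots,V_r$, where now $r\ge1$ is arbitrary. By induction on $t$, we find a partition $\cP$ of $[r]$ into at most $t-1$ classes with $e(H)\le\sum_{I\ne I'\in\cP}n_In_{I'}$. This suffices, since splitting a class does not decrease the sum. If $H$ has no edges, in particular if $t=2$, take a single class.

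Otherwise, for each nonempty part $V_i$ in turn, pick $x\in V_i$ of largest current degree among the vertices of $V_i$, and give every vertex of $V_i$ the neighborhood of $x$. The number of edges does not decrease. No $K_t$ arises, since a clique has at most one vertex in $V_i$ and that vertex may be replaced by $x$. Vertices of an earlier part still have equal neighborhoods. We may thus assume that every neighborhood in $H$ is a union of parts.

Let $V_J$ be the neighborhood of a vertex of maximum degree, and let $I:=[r]\setminus J$. Every vertex of $V_I$ has degree at most $n_J$, so $e(H)\le n_In_J+e(H[V_J])$. The graph $H[V_J]$ is $K_{t-1}$-free. Apply the induction hypothesis to it, and add the class $I$ to the resulting partition of $J$. \qed

\section{Concluding remarks}

We have answered Problem~\ref{prob} whenever $n_r\ge k$ and $n_{t-1}\ge t^2(k-1)$. The second condition is used only once, to absorb the $t^2\ell^2$ deleted edges. A smaller constant in Lemma~\ref{lem:key} would therefore weaken this condition directly. However, a quadratic number of deleted edges cannot be avoided. The graph $K_{3k-1}$ is $kK_3$-free and still contains $K_{2k}$ after any $k-1$ vertices are removed, so at least $\binom{2k}{2}-k^2=k(k-1)$ edges must then be deleted to destroy all triangles.

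Zhang~\cite[Conjecture~1.9]{Zhang} conjectured that the condition $n_r\ge k$ alone is enough for \eqref{eq:gen}. Theorem~\ref{thm:gen} reduces this to the range $n_{t-1}<t^2(k-1)$, which we leave open.

\end{document}
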